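\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsmath}
\def\le{\leqslant}
\def\ge{\geqslant}

\begin{document}
\begin{Large}
\centerline{\bf Systems of linear forms in two variables:}
\centerline{\bf the optimal bound for uniform exponents below one}
\end{Large}

\vskip1cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{\bf Abstract}

\begin{small}
Let $\alpha$ and $\beta$ be the uniform and the ordinary Diophantine exponents of $n$ linear forms in two integer variables. Moshchevitin gave a nontrivial lower bound for $\beta$ when $\alpha>1$, and asked whether the trivial bound $\beta\ge\alpha$ can be improved when $2/n<\alpha<1$. We determine the least possible value of $\beta$ for every $n$ and every $\alpha\in[2/n,1]$, with no assumption on the coefficients. In particular, in this range $\beta=\alpha$ is possible exactly when $2/\alpha$ is an integer. In many cases we also find the optimal bound for non-degenerate systems.
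\end{small}

\vskip1cm

{\bf 1. Theorems of Jarn\'{\i}k and Moshchevitin.}
For a real matrix $\Theta=(\theta_j^i)$ with $n$ rows and $m$ columns put
$$
\psi_\Theta(t)=\min_{{\bf x}\in\mathbb Z^m,\ 0<|{\bf x}|\le t}\ \max_{1\le j\le n}\|\theta_j^1x_1+\dots+\theta_j^mx_m\|,
$$
where $|\cdot|$ is the sup-norm and $\|\cdot\|$ is the distance to the nearest integer. The {\it uniform} and the {\it ordinary} exponents of $\Theta$ are
$$
\alpha(\Theta)=\liminf_{t\to\infty}\frac{-\log\psi_\Theta(t)}{\log t},\qquad
\beta(\Theta)=\limsup_{t\to\infty}\frac{-\log\psi_\Theta(t)}{\log t}.
$$
They satisfy $\beta(\Theta)\ge\alpha(\Theta)\ge m/n$. Except in Theorem C, we have $m=2$. The {\it rational rank} of $\Theta$ is the dimension of the $\mathbb Q$-span of its rows and the vectors $(1,0)$, $(0,1)$. We call $\Theta$ {\it non-degenerate} if its rational rank is $n+2$.

\medskip
{\bf Theorem A.} (V. Jarn\'{\i}k \cite{J}) {\it If $m=2$ and $\psi_\Theta$ does not vanish, then $\beta(\Theta)\ge\alpha(\Theta)(\alpha(\Theta)-1)$.}

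\medskip
This is optimal for $n=1$ (M. Laurent \cite{L}), and it is nontrivial only for $\alpha(\Theta)>2$. The next theorem is nontrivial for $\alpha(\Theta)>1$.

\medskip
{\bf Theorem B.} (N. Moshchevitin \cite{M}) {\it Let $m=2$, $n\ge3$, let $\Theta$ have rational rank at least $4$, and let $\alpha=\alpha(\Theta)\ge1$. Then $\beta(\Theta)\ge\alpha g$, where $g$ is the largest root of
$$
(\alpha g-\max(\alpha-1,1))(g-\alpha+1)=\alpha(\alpha-1).
$$}

Remark 3 of \cite{M} leaves open whether anything better than $\beta\ge\alpha$ holds for $2/n<\alpha<1$. Remark 4 there gives examples with $\alpha=\beta=1$. For a single variable the optimal bound is known.

\medskip
{\bf Theorem C.} (A. Marnat, N. Moshchevitin \cite{MM}) {\it Let $m=1$, $n\ge2$, and let $1$ and the entries of $\Theta$ be linearly independent over $\mathbb Q$. Then $g=\beta(\Theta)/\alpha(\Theta)$ satisfies
$\alpha(\Theta)(1+g^{-1}+\dots+g^{1-n})\le1$, and this is best possible.}

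\medskip
The paper \cite{MM} settles the case $n=1$ as well. Other proofs of Theorem C are in \cite{NPR,RR}. For $m,n\ge2$, further bounds have been obtained under assumptions on the best approximation vectors, such as linear independence of consecutive ones \cite{S} or boundedness of their ratios \cite{MMS}. We know of no earlier unconditional nontrivial bound for $m=2$ and $\alpha<1$.

\bigskip
{\bf 2. The results.}
Let $2/n\le\alpha\le1$. We define a number $G_n(\alpha)$. If $1/\alpha$ is an integer, put $G_n(\alpha)=\alpha$. Otherwise let $k$ be the integer with
$$
\frac1{k+1}<\alpha<\frac1k,
$$
and put $r=n-k-1\ge k$ and $P(t)=1+t+\dots+t^r$. For $\beta\ge\alpha$ put
$$
g=\frac\beta\alpha,\qquad \lambda=1-k\beta,\qquad \mu=(k+1)\beta-1,
$$
$$
\sigma_j=1-\alpha\sum_{i=0}^{j-1}g^{-i},\qquad
\kappa=-\frac{\lambda\sigma_{k+1}}{\sigma_k},\qquad
\eta=\lambda+\kappa=\frac{\alpha\lambda}{g^k\sigma_k}.
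$$
Then $G_n(\alpha)$ is the least $\beta\ge\alpha$ for which either
\begin{equation}\tag{$A_y$}
\eta\,P\left(\frac{\kappa}{1+\mu-y}\right)\le y+\lambda
\end{equation}
holds for some $y\in[1,g]$, or
\begin{equation}\tag{$B$}
\beta\,P\left(\frac{\kappa(1+\lambda)}{\mu(g+\beta-\kappa)}\right)\le g+\beta-\kappa .
\end{equation}
At $\beta=\alpha$ we have $\kappa=\mu>0$, and both conditions say that $\alpha\le2/n$. Let $\beta^*\le1/k$ be the first zero of $\kappa$ as $\beta$ increases from $\alpha$. At $\beta^*$ condition $(A_1)$ holds strictly. Hence $G_n(\alpha)<\beta^*$. If $\alpha>2/n$, then $G_n(\alpha)>\alpha$ and one of the conditions is an equality at $\beta=G_n(\alpha)$.

\medskip
{\bf Theorem 1.} {\it Let $2/n\le\alpha\le1$ and $n_0=\lceil2/\alpha\rceil$. Every real $n\times2$ matrix $\Theta$ with $\alpha(\Theta)=\alpha$ satisfies
$$
\beta(\Theta)\ge G_{n_0}(\alpha).
$$
Equality holds for some such matrix, of rational rank $n_0+2\ge4$.}

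\medskip
{\bf Corollary.} {\it Let $2/n\le\alpha\le1$. An $n\times2$ matrix with $\alpha(\Theta)=\beta(\Theta)=\alpha$ exists if and only if $2/\alpha$ is an integer.}

\medskip
Thus Theorem 1 extends Theorem B to all remaining values of $\alpha$, and it is optimal with or without the rank condition of Theorem B. For non-degenerate matrices the answer depends on $n$.

\medskip
{\bf Theorem 2.} {\it Let $2/n\le\alpha\le1$. There is a non-degenerate $n\times2$ matrix with $\alpha(\Theta)=\alpha$ and $\beta(\Theta)=G_n(\alpha)$. Every non-degenerate $n\times2$ matrix with $\alpha(\Theta)=\alpha$ satisfies $\beta(\Theta)\ge G_n(\alpha)$ in each of the following cases:

{\rm(i)} $n=\lceil2/\alpha\rceil$;

{\rm(ii)} $\lceil2/\alpha\rceil$ is even, and $n$ is arbitrary;

{\rm(iii)} $n$ is large enough in terms of $\alpha$.}

\medskip
It is natural to expect that the same bound holds for all $n$ and $\alpha$. This is false.

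\medskip
{\bf Theorem 3.} {\it For every large odd $n$ there is a non-degenerate $n\times2$ matrix with $2/3<\alpha(\Theta)<1$ and $\beta(\Theta)<G_n(\alpha(\Theta))$.}

\medskip
{\bf Remark 1.} For $n=3$ and $2/3\le\alpha<1$ we have $\kappa=(1-\beta)\big(\frac{\alpha^2}{\beta(1-\alpha)}-1\big)$, and the conditions become
$$
\kappa(1-\beta+\kappa)\le(y-\kappa)(2\beta-y),\qquad
\beta(2-\beta)\kappa\le(2\beta-1)(g-\kappa)(g+\beta-\kappa).
$$
For instance, $G_3(4/5)=0.826\ldots$

\medskip
{\bf Remark 2.} We do not determine the optimal bound for non-degenerate matrices outside cases (i)--(iii). It is at most $G_n(\alpha)$, and the Remark at the end of Section 6 gives a lower bound of the same shape.

\medskip
{\bf Remark 3.} We use the parametric geometry of numbers of Schmidt and Summerer \cite{SS} and Roy \cite{R}, in the matrix version of Das, Fishman, Simmons and Urba\'nski \cite{DFSU}. The induction in Lemma 2 is adapted from the proofs of Theorem C in \cite{NPR,RR}. The geometric progressions in Lemma 7 come from the regular graphs of Schmidt and Summerer, which are also used in \cite{MM}. The main new ingredient is the monotone quantity of Lemma 5.

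\bigskip
{\bf 3. The parameters.}
In Sections 3 and 5--8 we assume that $\frac1{k+1}<\alpha<\beta<\beta^*$. Then $\lambda,\mu,\kappa>0$ and $\sigma_k\ge1-k\alpha>\lambda$, so $\eta<\alpha$. Put
$$
\gamma=g-1,\qquad \Delta=\beta-\eta=\mu-\kappa,\qquad T(y)=\frac{1+\mu-y}{\kappa},\qquad T=T(1),
$$
$$
W_0=1+\lambda,\qquad W_1=g+\beta-\kappa=W_0+\gamma+\Delta,\qquad s_1=\beta/\eta .
$$

{\bf Lemma 1.} {\it We have
\begin{equation}\label{p1}
\frac\Delta\eta\ge\frac{(k+1)(1+\lambda)}{2\lambda}\,\gamma,\qquad
\Delta\le\frac{(k+1)\alpha(2-k\alpha)}{2(1-k\alpha)}\,\gamma,
\end{equation}
\begin{equation}\label{p2}
\gamma<\Delta\le\gamma/\lambda,\qquad \eta\gamma<\lambda\Delta,\qquad 1<W_1/W_0<s_1<T(g).
\end{equation}}

Proof. Note that $\sigma_k-\lambda=\beta\sum_{i=1}^k(1-g^{-i})$. The first inequality of (\ref{p1}) follows from $1+\Delta/\eta=g^{k+1}\sigma_k/\lambda$, because $g^{k+1}(1-g^{-i})\ge i\gamma$ for $i\le k+1$. The second follows from
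$$
\Delta=\beta(1-g^{-k-1})+\alpha g^{-k}(\sigma_k-\lambda)/\sigma_k
$$
and $\beta(1-g^{-i})\le i\alpha\gamma$. Since $k\alpha(2-k\alpha)\le1$, inequalities (\ref{p1}) give $\Delta\le\gamma/\lambda$ and $\eta\gamma<\lambda\Delta$. From $\kappa\le-\sigma_{k+1}\le(k+1)\alpha-1$ we get $\Delta\ge(k+1)\alpha\gamma>\gamma$. Finally, $s_1<T(g)$ is equivalent to $\eta\gamma<\lambda\Delta$, and $W_1/W_0<s_1$ is equivalent to the weaker inequality $\eta\gamma<(1-\kappa)\Delta$. $\Box$

\medskip
Summing the geometric progressions, we obtain
\begin{equation}\label{AB}
\begin{aligned}
(A_y)&\iff (1+\beta-yT(y))\,T(y)^r\le\eta,\\
(B)&\iff (1+\beta-gT)\,T^r\le\beta\,(W_0/W_1)^{r+1},
\end{aligned}
\end{equation}
and equalities correspond to equalities.

\bigskip
{\bf 4. Systems.}
A {\it system} of dimension $d$ consists of continuous piecewise linear functions $Q_1\ge\dots\ge Q_d$ on a half-line $q\ge q_0$, with slopes in $[0,1]$, whose sums $S_j=Q_1+\dots+Q_j$ have two properties:

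$\bullet$ $S_d(q)=2q$;

$\bullet$ on every interval where $Q_j>Q_{j+1}$, the function $S_j$ is concave and has integer slopes.

For an $n\times2$ matrix $\Theta$ let $e^{-L_j(q)}$ be the $j$-th successive minimum of $\mathbb Z^{n+2}$ with respect to the norm $\max(e^{-q}|{\bf x}|,|\Theta{\bf x}-{\bf y}|)$.

\medskip
{\bf Theorem D.} (\cite[Theorem 4.2]{DFSU}) {\it For every $n\times2$ matrix there is a system of dimension $n+2$ such that all differences $L_j-Q_j$ are bounded. Conversely, every system of dimension $n+2$ is related in this way to some $n\times2$ matrix.}

\medskip
The templates $(f_j(t))$ of \cite{DFSU} correspond to our systems through $q=(\frac1n+\frac12)t$ and $Q_j=t/n-f_j$, up to shifts by constants. The usual dictionary gives
$$
\alpha(\Theta)=\liminf_{q\to\infty}\frac{Q_1}{q-Q_1},\qquad
\beta(\Theta)=\limsup_{q\to\infty}\frac{Q_1}{q-Q_1}.
$$
Moreover, $\Theta$ is non-degenerate if and only if $Q_{n+2}\to\infty$. Indeed, $L_{n+2}$ is bounded exactly when all integer points close enough to the plane ${\bf y}=\Theta{\bf x}$ lie in one rational hyperplane. By Dirichlet's theorem this happens exactly when the plane itself lies in a rational hyperplane.

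We think of the $Q_j(q)$ as the heights of $d$ {\it particles} at the moment $q$. They are lifted by two {\it carriers}. One carrier lifts a group of $l$ particles of equal height with speed $1/l$. Two carriers may share a group of $l\ge2$ particles, which then has speed $2/l$. All other particles rest. When $Q_j>Q_{j+1}$, the slope of $S_j$ is the number of carriers above this gap. So concavity amounts to the following rule.

\smallskip
\centerline{\it A carrier may pass only to particles of the same or smaller height.}
\smallskip

\noindent The {\it lag} of a carrier is $q$ minus its height. It never decreases.

A system is {\it simple} if all its slopes are $0$ or $1$. Every system is within bounded distance of a simple one. To see this, cut the motion of each group into rises by amounts $\varepsilon\le1$, and let its carriers lift the particles by $\varepsilon$ one after another. If two carriers share an odd number of particles, one particle is lifted by $\varepsilon/2$ by the first carrier at the start, and by $\varepsilon/2$ by the second carrier at the end. The rule is respected.

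Primes on $Q_j$ and $S_j$ denote right derivatives. If the slope of $S_j$ increases between two moments, then $Q_j=Q_{j+1}$ somewhere between them. Therefore
\begin{equation}\label{pass}
q<\tilde q,\quad S_j'(q)<S_j'(\tilde q)\quad\Longrightarrow\quad Q_{j+1}(\tilde q)\ge Q_j(q).
\end{equation}

\bigskip
{\bf 5. The highest particles.}
Call a simple system {\it admissible} if $d\ge n+2$, $Q_d\to\infty$, and for all large $q$
\begin{equation}\label{win}
\alpha\le\frac{Q_1(q)}{q-Q_1(q)}\le\beta .
\end{equation}
In this section we fix an admissible system and put
$$
C(q)=S_{k+2}(q)-q,\qquad D(q)=\frac{q-S_{k+1}(q)}{\lambda},
$$
so that $Q_{k+2}=C+\lambda D$.

\medskip
{\bf Lemma 2.} {\it For all large $q$,
\begin{equation}\label{CD}
q\le(1+\beta)D,\qquad C\le\frac{\mu}{W_0}(q-C),\qquad C\ge\kappa D .
\end{equation}
If $q_1\ge q$ is the first moment with $S_{k+1}'(q_1)=0$, then $D(q_1)\le D(q)$ and
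\begin{equation}\label{lag}
q-Q_{k+2}(q)\le\frac{gq_1}{1+\beta}\le gD(q).
\end{equation}}

Proof. The first two inequalities follow from $Q_j\le\beta q/(1+\beta)$. The same bound shows that $q-S_j\to\infty$ for $j\le k+1$. So for these $j$ there are arbitrarily late moments with $S_j'=0$.

Let $x(q)$ be the lag of the higher carrier. It does not decrease. Applying (\ref{win}) at the first moment from $q$ on at which $Q_1'=1$, we get $\alpha x(q)\le Q_1(q)$. Also $q-Q_{j+1}\le x$ whenever $S_j'=0$. Hence
$$
q-Q_{k+2}(q)\le q_1-Q_{k+2}(q_1)\le x(q_1)\le\frac{Q_1(q_1)}\alpha\le\frac{gq_1}{1+\beta}\le gD(q_1).
$$
As $D$ does not increase on $[q,q_1]$, this proves (\ref{lag}).

Next we show by induction that for $1\le j\le k+1$ and all large $q$
$$
{\rm(a}_j)\quad q-S_j\le\sigma_{j-1}x,\qquad\qquad {\rm(b}_j)\quad S_j\ge(1-\sigma_j)x .
$$
Statement (a$_1$) is clear. Assume (a$_j$), and let $p\le q$ be the first moment with $Q_1(p)=Q_1(q)$. The left limit of $x$ at $p$ is $x_-=p-Q_1(p)\ge Q_1(q)/\beta\ge x(q)/g$. So
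$$
S_j(q)\ge S_j(p)\ge p-\sigma_{j-1}x_-=Q_1(q)+(1-\sigma_{j-1})x_-\ge\Big(\alpha+\frac{1-\sigma_{j-1}}g\Big)x(q),
$$
which is (b$_j$). Now let $j\le k$ and assume (b$_j$). When $S_{j+1}'=0$ we have $q-S_{j+1}\le x-S_j\le\sigma_jx$. At all other moments $q-S_{j+1}$ does not increase, while $\sigma_jx$ does not decrease. This gives (a$_{j+1}$).

When $S_{k+1}'=0$, statements (a$_{k+1}$) and (b$_{k+1}$) give $\lambda D\le\sigma_kx$ and $C\ge S_{k+1}-x\ge-\sigma_{k+1}x$. Thus $C\ge\kappa D$ at these moments. At all other moments $C-\kappa D$ does not decrease. $\Box$

\medskip
We now pass to a discrete sequence. The superscript $+$ refers to its next term.

\medskip
{\bf Lemma 3.} {\it There is an infinite sequence of quadruples $(X,H,h,\Pi)$ of positive numbers, nondecreasing in each entry, with $H\to\infty$, such that for $W=H+h$ the following statements hold.

{\rm(i)} $h\ge\eta X$ and $H\le(g-\kappa)X$.

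{\rm(ii)} $X^+\le TW/W_0$ and $\kappa X^+\le(1+\beta)X-W$.

{\rm(iii)} $h^+\ge H+(\beta-g+\kappa)X$.

{\rm(iv)} If $H^+>H$, then $H^+\ge h$.

{\rm(v)} If $H^+<W$, then $\Pi^+/\Pi\le h/(W-H^+)$.

{\rm(vi)} $W-H^+\le\min(H,\Pi^{1/r})$ for infinitely many terms.}

\medskip
Proof. By (\ref{CD}), both $C$ and $q-C=2q-S_{k+2}$ tend to infinity. So there are infinitely many maximal intervals $[u_i,v_i)$ on which $S_{k+2}'=2$. We discard finitely many of them, so that Lemma 2 applies and $Q_d\ge1$. At $u_i$ the slope of $S_{k+2}$ increases, so $Q_{k+2}(u_i)=Q_{k+3}(u_i)$. To the index $i$ attach
$$
X=\max_{j\le i}D(u_j),\quad h=Q_{k+3}(u_i),\quad H=\sum_{j\ge k+4}Q_j(u_i),\quad \Pi=\prod_{j\ge k+4}Q_j(u_i).
$$
Keep only the indices with $D(u_{i+1})>X$. There are infinitely many, and for them $X^+=D(u_{i+1})$. Note that $W=u_i-C(u_i)$.

(i) For $j\le i$ we have $h\ge Q_{k+2}(u_j)\ge\eta D(u_j)$. So $h\ge\eta X$ and $C(u_i)=h-\lambda D(u_i)\ge\kappa X$. By (\ref{lag}), the number $Y=u_i-h=H+C(u_i)$ satisfies $H+\kappa X\le Y\le gX$.

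(ii) On $[u_i,v_i]$ the function $q-C$ equals $W$ and $D$ does not increase. On $[v_i,u_{i+1}]$ the function $C$ does not increase. So $\kappa X^+\le C(v_i)=v_i-W$. Now apply the first two inequalities of (\ref{CD}) at $v_i$.

(iii) Take $q=u_i$ in Lemma 2. Since $D(u_{i+1})>D(u_i)$, we have $q_1<u_{i+1}$. Also $S_{k+1}'(u_{i+1})\ge1$. By (\ref{pass}) and (\ref{lag}),
$$
h^+\ge Q_{k+1}(q_1)\ge q_1-\lambda X-\frac{k\beta q_1}{1+\beta}\ge\frac{\lambda+\beta}{g}\,Y-\lambda X
=\beta X-\frac{\lambda+\beta}g(gX-Y).
$$
It remains to use $\lambda+\beta\le1<g$ and the bounds for $Y$.

(iv)--(vi) Let $u<u^+$ be the moments of two consecutive terms, and put $H(q)=\sum_{j\ge k+4}Q_j(q)$. Suppose that $Q_l'(q)=1$ for some $l\ge k+4$ and $q\in[u,u^+)$. For $k+3\le j<l$ we have $S_j'(q)<2=S_j'(u^+)$, so $Q_{j+1}(u^+)\ge Q_j(q)$. Summing over $j$ gives
\begin{equation}\label{low}
H^+-H(q)\ge h-Q_l(q).
\end{equation}
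Since $H(q)\ge Q_l(q)$, this proves (iv). If $H^+<W$, then (\ref{low}) gives
$$
\log\frac{\Pi^+}{\Pi}\le\int_u^{u^+}\frac{dH(q)}{h-H^++H(q)}=\log\frac h{W-H^+},
$$
which is (v). Finally, $Q_d$ moves in infinitely many of the intervals $[u,u^+)$. At its first move in such an interval, (\ref{low}) gives $Q_d(u)\ge W-H^+$. As $\Pi$ has at least $r$ factors, (vi) follows. $\Box$

\medskip
For a term of this sequence put $y=\kappa+H/X$. Statements (i)--(iii) give
\begin{equation}\label{y}
y\le g,\qquad X^+\le T(y)X,\qquad h^+\ge(\beta-g+y)X .
\end{equation}

\bigskip
{\bf 6. The lowest particles.}
We give two criteria which exclude admissible systems.

\medskip
{\bf Lemma 4.} {\it Let $r=1$. If $(B)$ and all conditions $(A_y)$, $1\le y\le g$, fail, then there is no admissible system.}

\medskip
Proof. The assumption says that $\eta/T(y)>y-\kappa$ on $[1,g]$ and that $\beta W_0>T(g-\kappa)W_1$. Consider two successive steps of the sequence of Lemma 3 at which $H$ increases. Let $y,H,X$ be the values just after the first of them. Let $h_*$ be the value of $h$ just before the second, and let $y_*,X_*$ be the values just after it. By (iv) and (ii),
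$$
y_*-\kappa\ge\frac{h_*}{X_*}\ge\frac{W_0h_*}{T(H+h_*)}.
$$
If $y\le1$, then $h_*\ge\eta X$ gives $y_*-\kappa\ge\eta/T>1-\kappa$. If $y>1$ and the two steps are adjacent, then (\ref{y}) gives $y_*-\kappa\ge\eta/T(y)>y-\kappa$. In the remaining case (\ref{y}) gives
$$
y_*-\kappa\ge\frac{W_0(\beta-g+y)}{T(2y-\kappa+\beta-g)}>y-\kappa .
$$
To check the last inequality, clear the denominator. The difference of the two sides is concave in $y$. It is positive at $y=g$ because $(B)$ fails, and at $y=1$ because $\beta-\gamma>\eta$ and $(A_1)$ fails.

By compactness, $y_*-y$ exceeds a positive constant in all cases. This contradicts $y\le g$. $\Box$

\medskip
If $(A_1)$ fails, there is a unique $\tau>T$ with $\eta P(1/\tau)=W_0$. Put
$$
s_2=\frac{\tau\,T(g)}T>s_1,\qquad E(s)=g+\lambda-s(1-\kappa).
$$

{\bf Lemma 5.} {\it Let $r\ge2$. Suppose that $(A_1)$ and $(B)$ fail, and that
\begin{equation}\label{R}
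E(s)\,s^r\,(1+\beta-gT)\,T^r>\eta^2\qquad\text{for } s=s_1 \text{ and } s=s_2 .
\end{equation}
Then there is no admissible system.}

\medskip
Proof. Put $u_0=(1-\kappa)/W_0$ and $\phi(u)=u^\rho(1-u)$. On $[0,1]$ this function first increases and then decreases. For $\rho=r$, the number $\tau>1$ is characterized by $\phi(\tau u_0)=\phi(u_0)$. Our assumptions are strict inequalities, which we read in the form (\ref{AB}). They remain true when $r$ is replaced by a slightly smaller real $\rho>1$ and $\tau$ is redefined by this equation. Fix such a $\rho$.

For a term of the sequence of Lemma 3 put
$$
U=\max\Big(\tau u_0,\frac{TH}{W_0X}\Big),\qquad \Psi=\min\big(\phi(H/W),\phi(U)\big).
$$
Since $(B)$ fails, $W_0-T(g-\kappa)=1+\beta-gT>0$. So $U$ is bounded away from $1$. By (ii),
\begin{equation}\label{between}
H^+/W^+\le H^+/W\le U^+ ,
\end{equation}
and hence $W-H^+\gg W$. We shall prove that
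\begin{equation}\label{mono}
\frac h{W-H^+}\,\Psi^+(H^+)^{-\rho}\le\Psi H^{-\rho}.
\end{equation}
By (v), the quantity $\Pi\Psi H^{-\rho}$ then does not increase. But at the terms given by (vi) we have $H\gg W$, $\Psi\gg1$ and $\Pi\gg H^r$. This is a contradiction, because $H\to\infty$ and $\rho<r$.

{\it Case 1: $\Psi=\phi(H/W)$.} By (\ref{between}), $\Psi^+\le\phi(H^+/W)$, and this is (\ref{mono}).

{\it Case 2: $\Psi=\phi(U)<\phi(H/W)$.} Then $y>1$, since otherwise $U=\tau u_0$ and $H/W\le u_0$. By homogeneity take $X=1$, so that $H=y-\kappa$. Put
$$
\tilde h=\beta-g+y,\qquad V=\frac{W_0T(y)}T,\qquad H_1=\frac{(1-\kappa)\tilde h}{\eta},\qquad H_2=\tau u_0V .
$$
These are affine functions of $y$. Checking at $y=1$ and $y=g$ with (\ref{p2}), we find $H\le H_1\le H_2<V\le W_0$. By (\ref{y}), $h^+\ge\tilde h$ and $H^+/V\le U^+<1$. Therefore $\Psi^+(H^+)^{-\rho}\le f(H^+)$, where $f$ is the continuous function
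$$
f(z)=\begin{cases}
\tilde h\,(z+\tilde h)^{-\rho-1},& H\le z\le H_1,\\
\phi(u_0)\,z^{-\rho},& H_1\le z\le H_2,\\
V^{-\rho-1}(V-z),& H_2\le z<V .
\end{cases}
$$
As $h\ge\eta$ and $H^+\ge H$, the left side of (\ref{mono}) is at most $M(H^+)$, where
$$
M(z)=\frac{\eta f(z)}{y+\lambda-z}.
$$
The function $\log M$ is convex on each of the first two intervals and does not increase on the third. In view of the definition of $U$, it suffices to prove for $z=H,H_1,H_2$ and all $y\in[1,g]$ that
\begin{equation}\label{M1}
M(z)\le\phi(u_0)H^{-\rho},
\end{equation}
\begin{equation}\label{M2}
M(z)\le w(y):=\phi\Big(\frac{TH}{W_0}\Big)H^{-\rho}=\frac{T^\rho(1+\beta-yT)}{W_0^{\rho+1}} .
\end{equation}

For $z=H$, inequality (\ref{M1}) follows from $H/(H+\tilde h)\le u_0$. For $z=H_1,H_2$ it reads
$$
\eta\,\frac{1-(H/z)^\rho}{z-H}\ge1 .
$$
The left side increases with $H$, decreases with $z$, and equals $1$ for $H=1-\kappa$, $z=\tau(1-\kappa)$. We have $H\ge1-\kappa$ and $z\le\tau(1-\kappa)$, so (\ref{M1}) holds.

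At $y=1$, inequality (\ref{M2}) follows from (\ref{M1}), because $1<T<\tau$. At $y=g$ and $z=H$ it follows from the failure of $(B)$. At $y=g$ we have $H_i=(1-\kappa)s_i$, so for $z=H_1,H_2$ it follows from (\ref{R}). It remains to interpolate in $y$. The function $w$ is affine and positive. The function $M(H)=\tilde h(H+\tilde h)^{-\rho-1}$ is convex in $y$, since its second derivative has the sign of $(\rho+1)\tilde h-H$, and $H/(H+\tilde h)\le u_0<\rho/(\rho+1)$. For $z=H_i$, inequality (\ref{M2}) reads
$$
(y+\lambda-H_i)\,H_i^\rho\,w(y)\ge\eta\,\phi(u_0),
$$
and the logarithm of the left side is concave in $y$. So (\ref{M2}) holds on all of $[1,g]$. $\Box$

\medskip
{\bf Remark.} For every $r\ge1$, an admissible system can exist only if
\begin{equation}\label{weak}
\eta\,P\Big(\frac{\kappa(1+\lambda)}{\mu(g+\eta-\kappa)}\Big)\le g+\eta-\kappa .
\end{equation}
Indeed, put $u_1=(g-\kappa)/(g+\lambda)$ and $u_2=T(g-\kappa)/W_0>u_1$. If (\ref{weak}) fails, then $\phi(u_2)>\phi(u_1)$ for some positive $\rho<r$. Since $H/W\le u_1$ and $H/W\le H^+/W\le u_2$, we get $\phi(H^+/W)\ge\phi(H/W)$. So $\Pi H^{-\rho}$ does not increase, contrary to (vi). As in Section 9, it follows that the least $\beta\ge\alpha$ satisfying (\ref{weak}) is a lower bound for $\beta(\Theta)$ for all non-degenerate $n\times2$ matrices with $\alpha(\Theta)=\alpha$.

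\bigskip
{\bf 7. Verification of inequality (\ref{R}).}
Let $\alpha>2/n$, and let $\beta_1$ be the least $\beta\ge\alpha$ for which $(A_1)$ or $(B)$ holds. Then $\alpha<G_n(\alpha)\le\beta_1<\beta^*$.

\medskip
{\bf Lemma 6.} {\it Let $r\ge2$. Inequality (\ref{R}) holds for all $\beta<\beta_1$ close enough to $\beta_1$ in each of the following cases:

{\rm(a)} $r=k$;\qquad {\rm(b)} $\alpha\le\frac2{2k+1}$;\qquad {\rm(c)} $r$ is large in terms of $\alpha$.}

\medskip
Proof. (a) Here $k\ge2$ and $\alpha>\frac2{2k+1}$, so $\lambda<\frac1{2k+1}$. Put $t=1/T$, $\zeta=\lambda/\eta$, $\varepsilon=\gamma/\Delta$ and
$$
\xi=\gamma/\eta=\varepsilon(1-\zeta)(T-1).
$$
As $(A_1)$ fails, $k+1>P(t)>W_0/\eta>k$. This gives $\zeta<1/2$ and $t>1-\frac1k\ge\frac k{k+2}$. Hence
$$
k\eta=k\lambda+t(1-(k+1)\lambda)\le tW_0,
$$
and so $tP(t)>k$. The last three terms of $tP(t)$ thus have sum greater than $2$. For $v=t^{(k+1)/3}$ we get $v+v^2+v^3>2$, whence $1/v<1.24$. Together with (\ref{p1}) this yields
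\begin{equation}\label{num}
T^{k+1}<1.24^3<1.91,\qquad \varepsilon\le\frac{2\zeta}{k+1},\qquad \varepsilon(1-\zeta)\le\frac16,\qquad \xi<0.04 .
\end{equation}

By (\ref{AB}), the failure of $(A_1)$ gives $(1+\beta-gT)T^k>\eta(1-\xi T^{k+1})$. From $1-\kappa=\eta\sum_{j=1}^k\tau^{-j}$ we obtain the identity
$$
\frac{E(s)s^k}\eta=1+\xi s^k+(s-1)\sum_{j=1}^ks^{k-j}\big(1-(s/\tau)^j\big).
$$
Its right side decreases when $(s_1,\tau)$ is replaced by $(s_1,T)$, or $(s_2,\tau)$ by $(T(g),T)$. So it suffices to prove that for $s\in\{s_1,T(g)\}$ and $u=s/T$
\begin{equation}\label{goal}
1+\xi s^k+(s-1)\sum_{j=1}^ks^{k-j}(1-u^j)>\frac1{1-\xi T^{k+1}} .
\end{equation}
We have $s-1=(T-1)(1-\omega)$ and $1-u=(1-t)\omega$, where $\omega=\zeta$ for $s=s_1$ and $\omega=\varepsilon$ for $s=T(g)$. As $\omega\le1/2$, we get $u\ge\sqrt t$, that is, $s\ge1/u$. Two applications of the inequality of arithmetic and geometric means give
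$$
\sum_{j=1}^ks^{k-j}\,\frac{1-u^j}{1-u}\ge\sum_{j=1}^kj\,u^{(3j-1)/2-k}\ge\frac{k(k+1)}2 .
$$
Also $T^{k+1}-s^k\le(1-t)(T^{k+1}+kT^k\omega)$. Subtracting $1$ in (\ref{goal}) and dividing by $\xi(1-t)$, we see that it is enough to have
$$
\frac{k(k+1)}2\cdot\frac{\omega(1-\omega)}{\varepsilon(1-\zeta)}>T^{k+1}+kT^k\omega+\frac{\varepsilon(1-\zeta)T^{2k+3}}{1-\xi T^{k+1}} .
$$
By (\ref{num}) the right side is less than $2.73+kT^k\omega$, and $T^k<1.54$ if $k=2$. We compare this with the left side.

If $\omega=\zeta$, the left side is at least $k(k+1)^2/4$. This is $4.5>2.73+1.54$ for $k=2$, and at least $4k>2.73+k$ for $k\ge3$.

If $\omega=\varepsilon$ and $k\ge3$, the left side is at least $6$, while $k\omega<1$.

If $\omega=\varepsilon$ and $k=2$, the left side is at least $3+\frac\zeta{1-\zeta}$, and the right side is less than $2.73+2.06\zeta$. This suffices, because $2.06\zeta^2-1.33\zeta+0.27>0$.

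\smallskip
(b), (c) Put $v=W_1/(sW_0)<1$. Since $(B)$ fails, (\ref{R}) follows from
\begin{equation}\label{suff}
E(s)\ge\eta\,\frac s{s_1}\,v^{r+1}\qquad(s=s_1,s_2).
\end{equation}

Consider (c). The number $\beta_1$ does not decrease with $r$, so we may assume that $\gamma$ exceeds a positive constant depending only on $\alpha$. The left side of (\ref{suff}) exceeds $\gamma$, because $\tau(1-\kappa)<W_0$. The right side is at most $v^r$, and by (\ref{p2})
$$
1-v\ge\frac{(1-\kappa)\Delta-\eta\gamma}{\beta W_0}\ge\frac{(1-\eta)\Delta}{2}\ge\frac{(1-\alpha)\gamma}2 .
$$
So (\ref{suff}) holds for large $r$.

Consider (b). Put $p=\eta/W_0$, and now let $t=1/\tau$, so that $pP(t)=1$. We have
$$
\frac{E(s)}\eta=1+s-s_1-\frac{s(1-v)}p\ge\frac s{s_1}-\frac{s(1-v)}p .
$$
Thus (\ref{suff}) follows from $pP(v)\ge s_1$, and it is enough to check this for $s=s_2$. Then $v=\Lambda t$ with $\Lambda=\frac{W_1\mu}{W_0(\mu-\gamma)}$. Using $\mu-\gamma=g((k+1)\alpha-1)$, $\Delta>\gamma$ and (\ref{p1}), we find
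$$
W_0(\Lambda-1)=\Delta+\frac{(1+\beta+\Delta)\gamma}{\mu-\gamma}\ge F\Delta,
$$
where
$$
F=1+\frac{1+\alpha}{(k+1)\alpha-1}\cdot\frac{2(1-k\alpha)}{(k+1)\alpha(2-k\alpha)} .
$$
The number $F$ decreases with $\alpha$, so $F\ge3-\frac1{2(k+1)^2}\ge\frac{23}8$. Now $pP(\Lambda t)-1\ge p(\Lambda-1)tP'(t)$ and $s_1-1=\Delta/\eta$. So it remains to prove
\begin{equation}\label{PP}
F\,tP'(t)\ge P(t)^2 .
\end{equation}
From the definition of $\eta$ and $\lambda<1-k\alpha\le\sigma_k$ we get
$p\le\frac{\alpha}{g(2-k\alpha)}\le\frac1{2g}$. Hence $P(t)\ge2$ and $1/2<t<1$.

Let $r\ge3$. We have
$$
P(t)^2=P'(t)+(r+1)t^r+\sum_{j=1}^rjt^{2r+1-j}.
$$
The last sum is at most $t^2P'(t)$, and
$$
t^2P'(t)\ge t^r\Big(rt+r-1+\frac{r-2}t\Big)\ge t^r\big(r-1+2\sqrt{r(r-2)}\big)\ge\frac43(r+1)t^r .
$$
So $P(t)^2\le(1+\frac74t^2)P'(t)\le\frac{23}8tP'(t)$, which gives (\ref{PP}).

Let $r=2$. Since $2/n<\alpha\le\frac2{2k+1}$ implies $r\ge k+1$, we have $k=1$. Also $t>0.6$, so
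$$
3tP'(t)-P(t)^2=(1-t)(t^3+3t^2-1)\ge0 .
$$
This proves (\ref{PP}) for $\alpha\le0.65$, where $F\ge3$. Let $0.65<\alpha\le2/3$. The polynomial
$$
23tP'(t)-8P(t)^2=-8+7t+22t^2-16t^3-8t^4
$$
is concave on $[0.65,0.8]$ and positive at both ends. We show that $t$ lies in this interval, using
$$
p=\frac{1-\beta+(2\beta-1)/T}{2-\beta}.
$$
If $t>0.8$, then $1/T>0.8$ and $p>0.43>1/P(0.8)$, which is impossible. Suppose that $t\le0.65$ at $\beta=\beta_1$. Then $p>0.48$, so $\beta\le\frac{\alpha}{2p}<0.7$ and
$$
\frac1T>\frac{0.52\beta-0.04}{2\beta-1}>0.81 .
$$
By (\ref{p2}), $1/T>W_0/(TW_1)>T^{-2}>t$ and $\beta/W_1>p$. So both $(A_1)$ and $(B)$ fail at $\beta_1$, a contradiction. Thus $t>0.65$ at $\beta_1$, and by continuity also near $\beta_1$. $\Box$

\bigskip
{\bf 8. Extremal systems.}
Our constructions use one basic motion, which we call a {\it run}.

\medskip
{\bf Lemma 7.} {\it Suppose that $k+2$ particles and a carrier of lag $x_0$ are at the same height $e$, where $\alpha x_0\le e\le\beta x_0$. Define $X$ by $(k+1)e-x_0=\kappa X$. The carrier can move these particles so that at the moment $(1+\beta)X$ it is at height $\beta X$ together with $k+1$ of them, while the remaining one is at height $\eta X$. During the motion the highest of them satisfies (\ref{win}), and both bounds are attained.}

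\medskip
Proof. We first describe a step. Suppose that the carrier has lag $x$ and holds a particle at height $\alpha x$, while $l$ further particles rest at heights $e_0=\alpha x\ge e_1\ge\dots\ge e_{l-1}$. Let $\tilde x,\tilde e_j$ be another such position, with
\begin{equation}\label{step}
x\le\tilde x\le gx,\qquad \tilde e_{j+1}\ge e_j\quad(j\le l-2),\qquad \sum_j\tilde e_j-\tilde x=\sum_je_j-x .
\end{equation}
The carrier lifts its particle to $\tilde e_0\le\beta x$. Then, for $j=0,\dots,l-2$ in turn, it lifts the particle at $e_j$ to $\tilde e_{j+1}$. Finally it lifts the particle at $e_{l-1}$ to $\tilde e_0$. Its lag is now $\tilde x$. The rule of Section 4 is respected. The ratio in (\ref{win}) rises from $\alpha$ to $\tilde e_0/x$ and then falls back to $\alpha$.

Put
$$
x_1=\frac{\kappa X}{(k+1)\alpha-1}\le x_2=\frac{\kappa X}{-\sigma_{k+1}}=\frac{\lambda X}{\sigma_k}\le x_3=\frac{\lambda X}{1-k\alpha}.
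$$
For $x\in[x_1,x_2]$ take $l=k+1$ and $c=\kappa X$. For $x\in[x_2,x_3]$ take $l=k$ and $c=-\lambda X$. In both ranges $(1-\sigma_l)x\le x+c\le l\alpha x$. So there is a unique $b(x)\in[\alpha xg^{1-l},\alpha x]$ for which the heights
$$
e_j(x)=\max(\alpha xg^{-j},b(x)),\qquad 0\le j<l,
$$
have sum $x+c$. In each range $b(x)$ is nondecreasing, because $e_{l-1}=b$ and $(l-1)\alpha<1$. Hence (\ref{step}) holds within one range when $\tilde x=gx$. It also holds for $x\le\tilde x\le gx$ if $x=x_1$ or $\tilde x=x_3$, since at these two points all the $e_j$ are equal.

The run has four parts. First, the carrier lifts all $k+2$ particles as a group until the ratio has fallen to $\alpha$. Its lag is then $x_1$. Second, it goes from $x_1$ to $x_2$ by steps, all of ratio $g$ except possibly the first. The lowest particle is now at $\alpha x_2g^{-k}=\eta X$, and it stays there. Third, the carrier goes from $x_2$ to $x_3$ by steps, all of ratio $g$ except possibly the last. The upper $k+1$ particles now have equal height. Fourth, it lifts them as a group. Their height $e$ and its lag $x$ satisfy $x-ke=\lambda X$, so the ratio increases, and reaches $\beta$ at $x=X$. $\Box$

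\medskip
{\it First construction.} Let $y_i\in[1,g]$, $i\in\mathbb Z$, be a periodic sequence, and let $X_{i+1}=T(y_i)X_i$, $X_0=1$. Suppose that at the moment $(1+\beta)X_i$ one carrier finishes a run with $X=X_i$, while the other is lifting a single particle with lag $y_iX_i$.

The second carrier reaches the height $\beta X_i$ when the ratio has fallen to $\beta/y_i\ge\alpha$. Since $(k+1)\beta X_i-y_iX_i=\kappa X_{i+1}$, it can then start a run with $X=X_{i+1}$. The first carrier, at the moment $(1+\beta)X_i$, passes to a resting particle of height
\begin{equation}\label{pick}
(1+\beta-y_{i+1}T(y_i))\,X_i
\end{equation}
and starts lifting it. Its lag becomes $y_{i+1}X_{i+1}\ge X_{i+1}$, so it does not overtake the highest particle during the new run. The situation is then reproduced with $i+1$ in place of $i$. The only requirement is that a particle is resting at the height (\ref{pick}).

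If $(A_y)$ is an equality, take $y_i=y$ for all $i$. By (\ref{AB}), the height (\ref{pick}) is $\eta X_{i-r}$. So the construction works with $r+1$ low particles, which at the moment $(1+\beta)X_i$ have heights $\eta X_i,\dots,\eta X_{i-r}$.

\medskip
{\it Second construction.} Let $(B)$ be an equality, and put $R=TW_1/W_0$. Suppose that at the moment $(1+\beta)X$ the first carrier finishes a run, the second is lifting a particle with lag $gX$, and $r$ further particles rest at heights $\beta XR^{-j}$, $1\le j\le r$.

The first carrier passes to the particle at $\eta X$ and lifts it, with lag $(1+\Delta)X$. The second carrier reaches $\beta X$ when the ratio is $\alpha$. It leaves one particle there and lifts the other $k+1$ as a group. Their height $e$ and its lag $x$ satisfy $x-ke=(\lambda+\gamma)X$. So (\ref{win}) holds as long as $gX\le x\le(1+\gamma/\lambda)X$. By (\ref{p2}) this range contains $(1+\Delta)X$, where the first carrier catches up with the group.

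Both carriers now lift the $k+2$ particles together. The ratio increases, and it reaches $\beta$ at the moment $(1+\beta)XW_1/W_0$, when the common lag is $XW_1/W_0$. One carrier then starts a run with parameter $RX$. The other passes to the particle at $\beta XR^{-r}$. By (\ref{AB}) its lag becomes $gRX$. The initial situation is thus reproduced, scaled by $R$, at the moment $(1+\beta)RX$.

\medskip
In both constructions there are $k+r+3=n+2$ particles and the motion is self-similar. So all heights tend to infinity, and the constant $S_{n+2}-2q$ is zero. We obtain a system in which the ratio in (\ref{win}) has lower limit $\alpha$ and upper limit $\beta$.

\bigskip
{\bf 9. Proof of Theorems 1 and 2.}

{\it Existence.} If $\alpha=2/n$, let both carriers lift all $n+2$ particles as one group. If $\alpha=1/k$, let one carrier lift a group of $k+1$ particles, and the other a group of $n+1-k\ge k+1$ particles, all starting from height $0$. In the remaining cases one of the conditions $(A_y)$, $(B)$ is an equality at $\beta=G_n(\alpha)$, and Section 8 applies. In each case Theorem D gives a non-degenerate matrix with exponents $\alpha$ and $G_n(\alpha)$. For Theorem 1, take such a matrix with $n_0$ rows and append $n-n_0$ zero rows.

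{\it Lower bound.} Let $(n,\alpha)$ be in one of the cases (i)--(iii) of Theorem 2. Let $\Theta$ be a non-degenerate matrix with {\it at least} $n$ rows and $\alpha(\Theta)=\alpha$. Suppose that $\beta(\Theta)<G_n(\alpha)$. Then $\alpha>2/n$, and $1/\alpha$ is not an integer.

If $r=1$, choose $\beta$ with $\beta(\Theta)<\beta<G_n(\alpha)$. The assumptions of Lemma 4 hold. Let $r\ge2$. If $n=\lceil2/\alpha\rceil$ is odd, then $r=k$. If $\lceil2/\alpha\rceil$ is even, then $\alpha<\frac2{2k+1}$. So Lemma 6 applies in all three cases, and gives $\beta\in(\beta(\Theta),\beta_1)$ for which the assumptions of Lemma 5 hold.

The assumptions of Lemmas 4 and 5 are open conditions, so they persist when $\alpha$ is slightly decreased with $\beta,k,r$ fixed. After this change, a simple system attached to $\Theta$ is admissible. This contradiction proves Theorem 2.

Now let $\Theta$ be any $n\times2$ matrix with $\alpha(\Theta)=\alpha\le1$, and let $n'+2$ be its rational rank. Choose $n'$ rows which form a non-degenerate matrix $\Theta'$. The other rows are rational combinations of these and of $(1,0)$, $(0,1)$. Multiplying ${\bf x}$ by a common denominator shows that $\Theta$ and $\Theta'$ have the same exponents. In particular $\alpha\ge2/n'$, so $n'\ge n_0$. The lower bound just proved, applied with $n_0$ in place of $n$, gives $\beta(\Theta)\ge G_{n_0}(\alpha)$. This proves Theorem 1.

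The Corollary follows, because $G_{n_0}(\alpha)=\alpha$ exactly when $\alpha=2/n_0$. $\Box$

\bigskip
{\bf 10. Proof of Theorem 3.}
Let $k=1$, $r=2l+1$ and $n=2l+3$. We use the first construction with $y_i=1$ for even $i$ and $y_i=g$ for odd $i$. Put $Z=T\cdot T(g)$, and suppose that
\begin{equation}\label{two}
1+\beta-gT=\eta Z^{-l-1},\qquad 1+\beta-T(g)=\eta Z^{-l}.
\end{equation}
Then the height (\ref{pick}) is $\eta X_{i-2l-2}$ for even $i$ and $\eta X_{i-2l}$ for odd $i$. Each particle left by a run is picked up exactly once, and there are $r+1$ low particles at the end of each run. So we obtain a non-degenerate $n\times2$ matrix with exponents $\alpha,\beta$.

To solve (\ref{two}), take $(T,\lambda)$ near $(2,0)$ as independent variables. Then $\beta=1-\lambda$, $\kappa=(1-2\lambda)/T$, and $\alpha$ is the solution near $1$ of $\eta\beta(1-\alpha)=\alpha^2\lambda$. In particular $\gamma=(1+o(1))\lambda$ as $(T,\lambda)\to(2,0)$. The left sides of (\ref{two}) vanish at $(2,0)$, and their differentials there are $-dT-3\,d\lambda$ and $-dT+d\lambda$. The right sides are $O(3^{-l})$ on a fixed neighbourhood. By the inverse function theorem and Brouwer's theorem, for large $l$ there is a solution within $O(3^{-l})$ of $(2,0)$. Subtracting the two equations gives
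$$
\gamma(T+1/\kappa)=\eta Z^{-l}(1-1/Z).
$$
So $\gamma$ and $\lambda$ are positive and of order $4^{-l}$, and $2/3<\alpha<\beta<1$.

Keep this $\alpha$ fixed. The quantities $\kappa$ (see Remark 1), $1/T(y)$, $\eta/(y+\lambda)$ and $(1+\beta)/g-T$ all increase when $\beta$ decreases towards $\alpha$. In particular $\beta<\beta^*$. We must show that no condition $(A_y)$ or $(B)$ holds at any $\tilde\beta\in[\alpha,\beta]$.

Since $T-1/\kappa\to0$, for $1\le y\le g$ the number $1+\beta-yT(y)$ differs by $o(\gamma)$ from the mean of the left sides of (\ref{two}). Hence
$$
(1+\beta-yT(y))\,T(y)^r=\Big(\frac54+o(1)\Big)\eta .
$$
So every $(A_y)$ fails at $\beta$, and by monotonicity at every $\tilde\beta\le\beta$.

Suppose that for infinitely many $l$ condition $(B)$ holds at some $\tilde\beta\le\beta$, and evaluate all parameters at $\tilde\beta$. By monotonicity and (\ref{two}), $1+\tilde\beta-gT\gg2^{-r}$. So (\ref{AB}) gives $R=TW_1/W_0\le2+o(1)$. Since $\alpha,\tilde\beta\to1$, we have $W_1=2-1/T+o(1)$ and $R=2T-1+o(1)$. Hence $W_1\le4/3+o(1)$. But $(B)$ requires $W_1\ge\tilde\beta P(1/R)\ge3/2-o(1)$. This contradiction shows that $\beta<G_n(\alpha)$ for large $l$. $\Box$

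\end{document}
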